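# Bending by twinning in finite elasticity: martensitic plates and the Willmore energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crystal made of two martensite variants can bend by changing their proportions through its thickness. Conti, Kohn and Misiats analyzed this mechanism in geometrically linear elasticity, and left open the problem of lower bounds in the nonlinear theory. We treat the same crystallography in three-dimensional, frame-indifferent elasticity, with a finite transformation strain. Our main result identifies the Γ-limit for a thin plate in the bending regime. It is a multiple of the Willmore energy, defined on surfaces that preserve area and satisfy two explicit bounds on stretching. Thus a finely twinned plate bends like a fluid membrane, and its ground states are minimal surfaces. We also prove a rigidity estimate with optimal exponents, which bounds bending by elastic and surface energy. It shows that a slab of unit size pressed to curvature $\kappa$ has energy of order $\min\{\kappa^2,(\varepsilon\kappa)^{2/3}\}+\kappa^4$, where $\varepsilon$ is the surface energy density. The lower bounds require neither an ansatz nor invertibility of the deformation.

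## 1. Introduction

When a twinned bar of InTl is bent, its twin boundaries tilt, and each variant comes to dominate one side of the bar [9]. Conti, Kohn and Misiats [10] call this *twinning with variable volume fraction*. In a geometrically linear model they found a saddle-shaped displacement with zero relaxed energy, and showed that it costs energy of order $\varepsilon^{2/3}$ once interfaces are penalized. They asked for corresponding lower bounds in nonlinear elasticity.

Behind that problem lies a broader one: which shapes can a twinned plate take, and at what cost? For a material with one energy well the answer is Kirchhoff's plate theory, derived by Friesecke, James and Müller [16]. We answer both questions for the crystallography of [10].

(a) **We derive the bending theory of a twinned plate.** As the thickness $h$ tends to zero, the elastic energy divided by $h^3$ Γ-converges to
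$$\frac{k}{24}\int H^2 .$$
Here $H$ is the sum of the principal curvatures and $k$ is an explicit modulus. The admissible surfaces need not be developable: a small piece of any smooth surface can occur.

(b) **We prove a rigidity estimate for bending.** At small energy, the bending of a slab is bounded both by $E_{\rm el}^{1/4}$ and by $E_{\rm el}^{1/2}(1+E_{\rm sur})$. Both bounds are optimal.

(c) **We find the nonlinear scaling law.** For a slab pressed between two saddle-shaped dies of curvature $\kappa$, the law of [10] holds exactly in the range $\varepsilon\gtrsim\kappa^5$. For smaller $\varepsilon$ the energy saturates at order $\kappa^4$.

The reason for (a) is simple. Twinning can absorb in-plane shear, but it cannot absorb a change of area. The layer at distance $t$ from the midsurface changes its area by the factor $1+tH+O(t^2)$, so only $H$ costs energy.

There are two main obstacles to a proof. First, the deformation gradient may oscillate on every scale, so the compactness argument of [16] is unavailable. We show instead that fibers across the plate stay straight, and then obtain strong convergence of the normals by compensated compactness. Second, twinning absorbs shear in only one sense when a bound on stretching is attained, as it is in every simple laminate. We remove this restriction by shrinking the plate slightly and storing the excess material in sparse pleats.

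The results have some limitations. The plate is cut perpendicular to the common axis of the two variants, as in [10]. The Γ-limit allows a positive surface energy density that vanishes fast enough with $h$, but we do not determine the optimal rate. Our recovery sequences use twins within twins, made from only two variants; we do not claim that these are the two-scale patterns observed in [9].

Section 2 describes the model, the results and earlier work. Section 3 contains the constructions, and Section 4 the rigidity estimates and lower bounds.

## 2. Getting started

### 2.1 Problem set up

**The wells.** We write $x=(x',x_3)$, with $x_3$ in the thickness direction (this coordinate is called $x_1$ in [10]). Fix $\delta\in(0,1]$ and set
$$A_\pm:=I\pm\delta\,e_2\otimes e_1,\qquad K_\pm:=SO(3)A_\pm .$$
The twin planes have normals $e_1$ and $e_2$. Two variants of a cubic-to-tetragonal transformation take this form if their equal-volume laminate is used as reference configuration. The twinning shear is $2\delta$.

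**The energy.** The densities $W_\pm:\mathbb R^{3\times3}\to[0,\infty)$ are continuous, frame-indifferent and of class $C^2$ near $K_\pm$. They satisfy
$$c_W^{-1}\operatorname{dist}^2(F,K_\pm)\le W_\pm(F)\le c_W\operatorname{dist}^2(F,K_\pm).\tag{2.1}$$
With $\Theta_i:=I-2e_i\otimes e_i$, we assume the mirror symmetries of a pair of tetragonal variants:
$$W_+(\Theta_3F\Theta_3)=W_+(F),\qquad W_-(F)=W_+(\Theta_1F\Theta_1).\tag{2.2}$$
For $y\in W^{1,2}(U;\mathbb R^3)$ and a measurable phase function $\chi:U\to\{\pm1\}$, let
$$E_{\rm el}:=\int_UW_\chi(Dy)\,dx,\qquad E_{\rm sur}:=|D\chi|(U),\qquad E_\varepsilon[y,\chi;U]:=E_{\rm el}+\varepsilon E_{\rm sur}.$$
The surface term is omitted if $\varepsilon=0$. We write $W:=\min\{W_+,W_-\}$, and $W^{\rm qc}$ for its quasiconvex envelope.

Let $Q(G):=D^2W_+(A_+)[GA_+,GA_+]$. This form depends only on $\operatorname{sym}G$ and is positive definite on symmetric matrices. The modulus for changes of area is
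$$k:=\min\{Q(G):G_{11}+G_{22}=1\}>0.\tag{2.3}$$
By (2.2), the other variant has the same modulus.

**The hull.** Put $\ell_1:=\sqrt{1+\delta^2}$ and $\ell_2:=1$. Writing matrices by columns, define
$$\mathcal K:=\{F=(f_1|f_2|f_3):\ \det F=1,\ |f_1\times f_2|\le1,\ |f_3|\le 1,\ |f_1|\le\ell_1,\ |f_2|\le\ell_2\}.\tag{2.4}$$
This is the quasiconvex hull of $K_+\cup K_-$, computed by Ball and James [3]. For $F\in\mathcal K$, the first three conditions force $f_3=f_1\times f_2$ and $|f_3|=1$.

**The plate.** Let $\omega\subset\mathbb R^2$ be bounded, open and convex, and let $\Omega_h:=\omega\times(-h/2,h/2)$. Given $\varepsilon_h\ge0$ and $y\in W^{1,2}(\Omega_1;\mathbb R^3)$, set
$$I_h[y]:=h^{-3}\inf_\chi E_{\varepsilon_h}\big[y(x',x_3/h),\chi;\Omega_h\big].$$
If $\varepsilon_h=0$, this equals $h^{-2}\int_{\Omega_1}W(D_hy)$, where $D_hy:=(\partial_1y|\partial_2y|h^{-1}\partial_3y)$.

**The limiting surfaces.** Consider Lipschitz maps $r:\omega\to\mathbb R^3$ with
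$$|\partial_1r\times\partial_2r|=1,\qquad|\partial_1r|\le\ell_1,\qquad|\partial_2r|\le\ell_2\quad\text{a.e.},\tag{2.5}$$
whose normal $n:=\partial_1r\times\partial_2r$ lies in $W^{1,2}_{\rm loc}(\omega)$. The shape operator is the $3\times3$ matrix $S$ with $S\partial_ir=\partial_in$ and $Sn=0$. It is symmetric, as one sees by taking the curl of $n\cdot Dr=0$. Let $H:=\operatorname{tr}S$. We denote by $\mathcal A$ the class of these maps for which $H\in L^2(\omega)$, and set
$$I_0[r]:=\frac k{24}\int_\omega H^2\,dx' .$$
Functions on $\omega$ are identified with functions on $\Omega_1$ that do not depend on $x_3$.

**The dies.** For the scaling law we use the cube $\Omega:=(-1,1)^3$, as in [10]. Its top and bottom faces may slide along two saddles:
$$\mathcal D_\kappa:=\Big\{y\in W^{1,2}(\Omega;\mathbb R^3):\ y_3=\kappa y_1y_2\pm1\text{ on }\{x_3=\pm1\},\ \ \Big|\tfrac18\int_\Omega y\Big|\le10\Big\}.$$
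The last condition keeps the sample near the center of the dies.

### 2.2 Main results

Our principal result is the following plate theory.

**Theorem 2.1.**

(i) *Let $\varepsilon_h\ge0$ be arbitrary, and suppose $I_h[y_h]$ is bounded along a sequence $h\to0$. Then, along a subsequence and after subtracting constants, $y_h$ converges weakly in $W^{1,2}(\Omega_1)$ to some $r\in\mathcal A$. Moreover $h^{-1}\partial_3y_h\to n$ strongly in $L^2(\Omega_1)$, and*
$$\liminf I_h[y_h]\ge I_0[r].$$

(ii) *There is a positive function $\varepsilon_*(h)$, depending only on $\omega$ and $W_\pm$, with the following property. If $0\le\varepsilon_h\le\varepsilon_*(h)$, then for every $r\in\mathcal A$ there are $y_h\to r$ in $L^2(\Omega_1)$ with $I_h[y_h]\to I_0[r]$.*

*In particular, for such $\varepsilon_h$ the functionals $I_h$ Γ-converge in $L^2(\Omega_1)$ to $I_0$, all functionals being extended by $+\infty$.*

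*Proof.* Part (i) is Proposition 4.9. Part (ii) follows from (i) and Proposition 3.3. ∎

The ground states of $I_0$ are the minimal surfaces that satisfy (2.5). An example is the helicoid
$$r(x')=(x_1\cos\kappa s,\ s,\ x_1\sin\kappa s),\qquad s:=\frac{x_2}{\sqrt{1+\kappa^2x_1^2}},$$
which is admissible if $\kappa^2|x_1x_2|\le\delta(1+\kappa^2x_1^2)$ on $\omega$. To first order in $\kappa$ it is the saddle of [10]. Every smooth surface has admissible local parametrizations: take an area-preserving chart whose metric at one point is $\operatorname{diag}(\ell_1,1/\ell_1)$.

In the next two theorems the constants depend only on $c_W$. In particular, they are uniform in $\delta\in(0,1]$.

**Theorem 2.2.** *Let $\Omega':=(-\frac12,\frac12)^3$. For every pair $(y,\chi)$ on $\Omega$,*
$$\min_{|n|=1}\|\partial_3y-n\|_{L^2(\Omega')}\le C\Big(E_{\rm el}^{1/2}+\min\big\{E_{\rm el}^{1/4},\,E_{\rm el}^{1/2}E_{\rm sur}\big\}\Big).\tag{2.6}$$

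*Proof.* See Proposition 4.6. ∎

No boundary condition is assumed here, so (2.6) bounds the energy under any loading that bends the interior of the sample. The deformations of Section 3.1 show that both terms in the minimum are optimal.

**Theorem 2.3.** *For $0<\kappa\le\delta/2$ and $\varepsilon\ge0$, let*
$$\mathcal E(\varepsilon,\kappa):=\min\{\kappa^2,(\varepsilon\kappa)^{2/3}\}+\kappa^4 .$$
*Then*
$$c\,\mathcal E(\varepsilon,\kappa)\le\inf\{E_\varepsilon[y,\chi;\Omega]:y\in\mathcal D_\kappa,\ \chi:\Omega\to\{\pm1\}\}\le C\,\mathcal E(\varepsilon,\kappa).$$

*Proof.* Combine Propositions 3.1 and 4.7. ∎

The ratio $2\kappa/\delta$ corresponds to the parameter $\alpha$ of [10]. The theorem thus covers the whole range up to the curvature at which each face consists of a single variant.

### 2.3 Related work

The study of energy scaling in twinning goes back to Kohn and Müller [18]. Frame-indifferent results in two dimensions include [6] and, for variable volume fraction with a single rank-one connection, [11]. The three-dimensional results of [10] and the recent scaling laws of [12] are geometrically linear. The zigzag in Section 3.1 is that of [10], composed with a bending map.

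Martensitic films have been studied at the membrane scale [4] and for incompatible wells [7]. Tolotti [25] derives a hierarchy of multiwell plate theories with a second-gradient term that selects one well. In Theorem 2.1 the wells are compatible and both remain active.

The closest precedent for our limit comes from biology. Pantz and Trabelsi [23] formally derived membrane bending energies from strongly anisotropic elasticity. For an Eulerian version of their model, Merlet [19] obtained the Willmore energy of varifolds without boundary, with a matching upper bound for smooth surfaces. In that model the in-plane fluidity is a constitutive assumption, whereas here it is produced by microstructure and has a finite range. Our Proposition 4.4 is related to Merlet's rigidity estimates and to the harmonic approximation argument of [16].

For exact solutions, the rigidity of the common axis is the plane strain theorem of Ball and James [3]. Known multiwell estimates such as [8, 13, 15, 17] show that a deformation with *small* surface energy is close to one well. Estimate (2.6) allows arbitrarily large surface energy. Its proof uses the comparison of segments in the reference and deformed configurations, an idea from [13, 17].

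The pleats in Section 3.3 are a one-signed, sparse variant of Nash's corrugations [22]. The auxiliary Lemma 4.8 is related to the regularity theory in [5, 20]; its proof is a version of the Poincaré–Lelong formula.

## 3. Upper bounds

### 3.1 The slab between two dies

**Proposition 3.1.** *The upper bound in Theorem 2.3 holds.*

*Proof.* Define
$$Y_1:=x_1-\kappa x_2x_3,\qquad Y_2:=x_2-\kappa x_1x_3,\qquad Y_3:=x_3+\kappa Y_1Y_2 .$$
On bounded sets, $DY-I+2\kappa x_3\,e_2\otimes e_1$ is skew-symmetric up to an error $O(\kappa^2)$. Hence
$$DY=R\,(I-2\kappa x_3\,e_2\otimes e_1)+O(\kappa^2),\qquad R(x)\in SO(3).$$
For a function $v(x_1,x_3)$ with $|v|\le2$ and $|Dv|\le C$, put $y(x):=Y(x+ve_2)$. Then $y\in\mathcal D_\kappa$, and
$$Dy=R\big(I+(\partial_1v-2\kappa x_3)\,e_2\otimes e_1+\partial_3v\,e_2\otimes e_3\big)+O(\kappa^2).\tag{3.1}$$
The choice $\chi=1$, $v=\delta x_1$ gives $E_\varepsilon\le C\kappa^2$. This suffices if $\varepsilon\ge\kappa^2$.

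Otherwise let $N\in\mathbb N$ and $\theta(x_3):=\frac12-\kappa x_3/\delta\in[0,1]$. Set $\chi=1$ where $\operatorname{dist}(Nx_1,\mathbb Z)<\theta/2$, and $\chi=-1$ elsewhere. The function
$$v(x_1,x_3):=\int_0^{x_1}\big(\delta\chi(t,x_3)+2\kappa x_3\big)\,dt$$
has period $1/N$ in $x_1$, with $|v|\le2\delta/N$ and $|\partial_3v|\le4\kappa/N$. By (3.1),
$$E_{\rm el}\le C(\kappa^2N^{-2}+\kappa^4),\qquad E_{\rm sur}\le CN .$$
Take $N=\lceil(\kappa^2/\varepsilon)^{1/3}\rceil$, or let $N\to\infty$ if $\varepsilon=0$. ∎

In this construction $\partial_3y_1+\kappa x_2$ does not depend on $x_2$. The left side of (2.6) is therefore at least $c\kappa$. The cases $N\ge1/\kappa$ and $N\le1/\kappa$ show that the two terms in the minimum are optimal.

### 3.2 The relaxed energy near the hull

In the rest of Section 3, constants may depend on $\delta$ and $W_\pm$. By convexity and (2.2), the minimum in (2.3) is attained at a symmetric matrix $G^*$ with $G^*_{13}=G^*_{23}=0$. Let $\gamma:=G^*_{33}$.

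Let $F=(f_1|f_2|n)\in\mathcal K$. We call a matrix $M$ *tangential* if $Mn=M^Tn=0$. For a unit vector $\xi\perp n$, write
$$\xi^\perp:=n\times\xi,\qquad\tau:=\xi\otimes\xi-\xi^\perp\otimes\xi^\perp .$$

We can choose $\xi$ so that $f_i\cdot\tau f_i<0$ whenever $|f_i|=\ell_i$. If equality holds for just one $i$, take $\xi\perp f_i$. If it holds for both, then $f_1\cdot f_2=\pm\delta\ne0$, and we let $\xi^\perp$ bisect the acute angle between the lines $\mathbb Rf_1$ and $\mathbb Rf_2$. Since $\mathcal K$ is compact, there are $c_1>0$ and a Borel choice $\xi=\xi(F)$ such that, for each $i=1,2$,
$$|f_i|\le\ell_i-c_1\quad\text{or}\quad f_i\cdot\tau f_i\le-c_1.\tag{3.2}$$
We fix this choice. The strain $\tau$ preserves area to first order and points into $\mathcal K$.

**Lemma 3.2.** *There are $c_0,C>0$ with the following property. Let $F\in\mathcal K$, and let $M$ be tangential with*
$$\operatorname{sym}M=m\tau+B,\qquad m\ge1,\qquad|B|\le c_0m .$$
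*Then for every $\Delta\in\mathbb R^{3\times3}$,*
$$h^{-2}W^{\rm qc}\big((I+hM+h\gamma(\operatorname{tr}M)\,n\otimes n)F+h\Delta\big)\le\frac k2(\operatorname{tr}M)^2+C|\Delta|\big(|\operatorname{tr}M|+|\Delta|\big)+o(1).$$
*The error tends to zero as $h\to0$, uniformly in $F$, $\Delta$ and bounded $M$.*

*Proof.* Consider the strained wells $A_+(s):=(I+sG^*)A_+$ and $A_-(s):=\Theta_1A_+(s)\Theta_1$. They have the same column lengths $\ell_i(s)=\ell_i+O(s)$ for $i=1,2$, the same third column $(1+\gamma s)e_3$, and the same in-plane determinant $j(s)=1+s+O(s^2)$. The inner products of their first two columns are opposite.

Let $\tilde f_i:=(I+hM)f_i$. We can choose $s=h\operatorname{tr}M+O(h^2)$ so that $\tilde f_1\times\tilde f_2=j(s)n$. We claim that $|\tilde f_i|\le\ell_i(s)$ for small $h$. This is clear in the first case of (3.2). In the second, since $\operatorname{tr}M=\operatorname{tr}B$,
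$$|\tilde f_i|^2-\ell_i(s)^2\le-2c_1hm+Ch|B|+O(h^2)<0,$$
provided $c_0$ is small.

Now split $\tilde F:=(\tilde f_1|\tilde f_2|(1+\gamma s)n)$ twice along rank-one lines, as in [3]. First add positive and negative multiples of the first column to the second, until the second has length $\ell_2(s)$. Then add multiples of the second column to the first, until the first has length $\ell_1(s)$. The cross product is unchanged, so the four resulting matrices lie in $SO(3)A_+(s)\cup SO(3)A_-(s)$.

The argument of $W^{\rm qc}$ in the statement is $\tilde F+h\Delta+O(h^2)$. By rank-one convexity, it suffices to bound $W$ at the four matrices translated by $h\Delta+O(h^2)$. If $|\Delta|\ge|\operatorname{tr}M|$, the bound follows from (2.1). Otherwise $\Delta$ is bounded, and it follows from Taylor's formula and $Q(G^*)=k$. ∎

### 3.3 Recovery sequences for the plate

Lemma 3.2 can absorb a bending strain only if a large multiple of $\tau$ is also present. We produce this multiple from the identity
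$$\tau=-\Pi+2\xi\otimes\xi,\qquad \Pi:=I-n\otimes n .$$
A uniform contraction supplies the first term, and pleats supply the second. On a curved surface the pleats create a further strain, proportional to their height. We choose their sign so that this strain also points into $\mathcal K$.

**Proposition 3.3.** *There is a positive function $\varepsilon_*(h)$ such that, if $0\le\varepsilon_h\le\varepsilon_*(h)$, every $r\in\mathcal A$ is the $L^2$ limit of maps $y_h$ with $\limsup I_h[y_h]\le I_0[r]$.*

*Proof.* We may assume $0\in\omega$. For $t<1$, the map $t^{-1}r(t\,\cdot)$ belongs to $\mathcal A$, has energy at most $I_0[r]$, and has its normal in $W^{1,2}(\omega)$. These maps converge to $r$ as $t\to1$, so in Steps 1–4 we assume $n\in W^{1,2}(\omega)$.

Let $F:=(Dr|n)$, with $\xi$ and $\tau$ as in (3.2). Write $S^\lambda:=S\,1_{\{|S|\le\lambda\}}$. Fix $\theta\in(0,1)$. Constants $C$ may depend on $r$, but not on $\theta$ or on the choices below. Constants in $O(\cdot)$ may depend on everything except $h$.

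*Step 1: The profile of the pleats.* Choose $\Lambda\ge1$ with $\|S-S^{c_0\Lambda}\|_{L^2}\le\theta$. There is a smooth periodic function $w\ge0$ whose averages satisfy
$$\langle w'^2\rangle=4\Lambda,\qquad\langle w\rangle\le\theta,\qquad\langle w''^2\rangle\le\theta^2.\tag{3.3}$$
Indeed, take $0\le\psi\in C_c^\infty(0,1)$ with $\int\psi'^2=1$, and repeat $\beta^3\psi(t/\beta)$ with period $\beta^5/(4\Lambda)$. The last two averages are then $O(\Lambda/\beta)$ and $O(\Lambda/\beta^2)$, so any large $\beta$ works. Let $u,v$ be periodic functions with
$$u'=2\Lambda-\tfrac12w'^2,\qquad v'=\langle w\rangle-w .$$

*Step 2: The coefficients.* For $\lambda>0$, decompose
$$S^\lambda=-\sigma\tau+\operatorname{sym}(q\otimes\xi),\qquad\sigma:=\xi^\perp\cdot S^\lambda\xi^\perp,\quad q:=(\operatorname{tr}S^\lambda)\xi+2(\xi^\perp\cdot S^\lambda\xi)\xi^\perp.\tag{3.4}$$
Let $a_0:\omega\to\{\pm1\}$ be measurable with $a_0\sigma=-|\sigma|$.

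We approximate $\xi$ by a field $e$ with $|e|\le1$ that is constant on the cells of a square grid. Let $a$ be a scalar function with $|a|\le 1$, and let $p_1,p_2,p_3$ be vector fields. All four are smooth, with compact support in $\omega$ away from the grid lines. Let $V\in L^\infty$ be the surface gradient of $a$, defined by $V\cdot n=0$ and $V\cdot\partial_ir=\partial_ia$.

By choosing first $\lambda$, then $e$, then $a,p_1,p_2$, and finally $p_3$, we can make
$$|S-S^\lambda|+(|a-a_0|+|e-\xi|)(1+|S^\lambda|)+|p_1-\xi|+|p_2-a_0q|+|p_3-V|\tag{3.5}$$
as small in $L^2(\omega)$ as we wish, with $w$ already fixed.

*Step 3: The pleated surface.* From now on $w,u,v$ and their derivatives are evaluated at $e\cdot r/\sqrt h$. Define
$$r_h:=(1-\Lambda h)r+h\,a\,w\,n+h^{3/2}(u\,p_1+v\,p_2),$$
$$Z_h:=\sqrt h\,a\,w'\,(n\otimes e-e\otimes n)+h\,w\,(n\otimes p_3-p_3\otimes n),$$
and set $R_h:=\exp Z_h\in SO(3)$ and $b_h:=R_hn$. Both $r_h$ and $b_h$ belong to $W^{1,2}(\omega)$.

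Put $p:=\Pi e$. For a bounded vector $f\perp n$,
$$R_hf=f+\sqrt h\,aw'(p\cdot f)n+hw(p_3\cdot f)n-\tfrac h2a^2w'^2(p\cdot f)p+O(h^{3/2}).$$
Comparing this with the derivative of $r_h$ gives
$$(Dr_h|b_h)=R_hF+hM_hF+O(h^{3/2}),\tag{3.6}$$
where
$$M_h:=-\Lambda\Pi+awS+\tfrac12a^2w'^2\,p\otimes p+(u'p_1+v'p_2)\otimes p+w\,n\otimes(V-\Pi p_3).$$

Consider the tangential field
$$M_h^0:=-\Lambda\Pi+a_0wS^\lambda+\tfrac12w'^2\,\xi\otimes\xi+(u'\xi+a_0v'q)\otimes\xi,$$
which is bounded uniformly in $h$. The difference $|M_h-M_h^0|$ is at most (3.5) times a constant depending only on $w$. We may therefore arrange that $\|M_h-M_h^0\|_{L^2}\le\theta$ for all $h$. By (3.4) and the definition of $u$ and $v$,
$$\operatorname{sym}\big(M_h^0-a_0\langle w\rangle\,q\otimes\xi\big)=(\Lambda+|\sigma|w)\,\tau.\tag{3.7}$$

The pleats change the curvature only slightly. Indeed,
$$|Db_h-Dn|\le C|w''|\,|e^TDr|+O(\sqrt h)(1+|Dn|).$$
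On each cell, the coarea formula turns $\int w''^2|e^TDr|\,dx'$ into the integral of $w''(t/\sqrt h)^2$ against a fixed function in $L^1(\mathbb R)$. The Riemann–Lebesgue lemma and (3.3) then give
$$\limsup_{h\to0}\|Db_h-Dn\|_{L^2}\le C\theta.\tag{3.8}$$

*Step 4: The relaxed energy.* Choose $d\in C_c^\infty(\omega;\mathbb R^3)$ with $\|d-\gamma Hn\|_{L^2}\le\theta$, and set
$$y_h:=r_h+hx_3b_h+\tfrac12h^2x_3^2d,\qquad M:=M_h^0-a_0\langle w\rangle\,q\otimes\xi+x_3S^{c_0\Lambda}.$$
Then $y_h\to r$ in $L^2(\Omega_1)$. By (3.7), $M$ satisfies the hypothesis of Lemma 3.2 with $m=\Lambda+|\sigma|w$, and $\operatorname{tr}M=x_3\operatorname{tr}S^{c_0\Lambda}$.

We have $(Dn|\gamma Hn)=(S+\gamma H\,n\otimes n)F$ and $\|q\|_{L^2}\le C$. Hence (3.3), (3.6) and (3.8) give
$$R_h^TD_hy_h=(I+hM+h\gamma(\operatorname{tr}M)\,n\otimes n)F+h\Delta_h,\qquad\limsup_{h\to0}\|\Delta_h\|_{L^2}\le C\theta .$$
By frame indifference and Lemma 3.2,
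$$\limsup_{h\to0}h^{-2}\int_{\Omega_1}W^{\rm qc}(D_hy_h)\le\frac k2\int_{\Omega_1}x_3^2H^2+C\theta=I_0[r]+C\theta .$$

*Step 5: Microstructure and surface energy.* For each $h$, the relaxation theorem [14, Chapter 9] provides maps arbitrarily close to $y_h$ in $L^2$ whose energy with density $W$ is arbitrarily close to the relaxed energy of $y_h$. Choose $\chi$ to attain the minimum defining $W$. By dominated convergence we can replace $\chi$ by a phase function of finite perimeter, at arbitrarily small elastic cost. A diagonal argument now proves the proposition for $\varepsilon_h=0$, for every $r\in\mathcal A$, using phase functions of finite perimeter.

Finally, take a sequence $(r^j,I_0[r^j])$ that is dense in $\{(r,I_0[r]):r\in\mathcal A\}\subset L^2\times\mathbb R$. Let $P_h^j<\infty$ be the value of $E_{\rm sur}$ in the construction for $r^j$, and put
$$\varepsilon_*(h):=h^4\Big(1+\max_{j\le1/h}P_h^j\Big)^{-1}.$$
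If $\varepsilon_h\le\varepsilon_*(h)$, the assertion holds for each $r^j$. By another diagonal argument it holds for all $r\in\mathcal A$. ∎

## 4. Lower bounds

Section 4.1 treats deformations with gradient in $\mathcal K$. Section 4.2 shows that, at small energy, the coordinate $x_3$ is close to a harmonic function of the *deformed* position. The Hessian of this function measures bending, and Section 4.3 bounds it using the surface energy. Section 4.4 deduces the results for the cube. The plate is treated in Sections 4.5 and 4.6, which do not use Sections 4.3 and 4.4.

We write $B_\rho$ for the ball of radius $\rho$ about the origin. Constants in Sections 4.1–4.4 do not depend on $\delta$.

### 4.1 Rigidity of exact solutions

The first assertion below is a form of the plane strain theorem of [3].

**Lemma 4.1.** *Let $U\subset\mathbb R^3$ be open and connected, and let $y$ be locally Lipschitz with $Dy\in\mathcal K$ a.e. Then $\partial_3y$ is constant. If $U=\mathbb R^3$, then $y$ is a homeomorphism of $\mathbb R^3$, and both $y$ and $y^{-1}$ are 2-Lipschitz.*

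*Proof.* The map $y$ is nonconstant and quasiregular. Such a map is a local homeomorphism outside a closed null set that does not disconnect $U$, and its local inverses are quasiconformal [24, 26].

For a local inverse $X$, we have $DX_3(y)=\partial_1y\times\partial_2y=\partial_3y$. Thus $|DX_3|=1$, and for each test function $\psi$,
$$\int D\psi\cdot DX_3\,dz=\int\partial_3(\psi\circ y)\,dx=0 .$$
So $X_3$ is harmonic, and $2|D^2X_3|^2=\Delta|DX_3|^2=0$. Hence $\partial_3y$ is locally constant off the exceptional set, and therefore constant.

If $U=\mathbb R^3$, then after a rigid motion $y=(\hat y(x'),x_3)$, with $\hat y$ planar and quasiregular. Let $m$ be the local degree of $\hat y$ at a point $x_0'$. By Stoilow factorization [2], some neighborhood of $x_0'$ covers a disc of small radius $s$ exactly $m$ times, with branching only at $x_0'$. This neighborhood has area $m\pi s^2$.

The local inverses satisfy $|DX_1|=|\partial_2\hat y|\le1$ and $|DX_2|=|\partial_1\hat y|\le\sqrt2$. Lifting the radii of the disc shows that the neighborhood lies in a rectangle of area $4\sqrt2s^2<2\pi s^2$. Thus $m=1$.

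It follows that $\hat y$ is a local homeomorphism whose local inverses have gradient at most $\sqrt3$. It therefore lifts all segments and is a covering of $\mathbb R^2$. So it is a homeomorphism, and the Lipschitz bounds follow. ∎

**Lemma 4.2.** *For each $L$ there are $R\ge1$ and $\eta>0$ with the following property. If $y$ is $L$-Lipschitz on $B_{R\rho}(x)$ and*
$$\int_{B_{R\rho}(x)}\operatorname{dist}^2(Dy,\mathcal K)\le\eta\rho^3,\tag{4.1}$$
*then $|y-y^0|\le\rho/100$ on $\overline{B_\rho(x)}$ for some 2-bi-Lipschitz homeomorphism $y^0$ of $\mathbb R^3$.*

*Proof.* Since $\mathcal K$ increases with $\delta$, we may take $\delta=1$. Normalize so that $x=y(x)=0$ and $\rho=1$. A sequence of counterexamples with $R\to\infty$ and $\eta\to0$ has a subsequence converging locally uniformly on $\mathbb R^3$. By (2.4) and the weak continuity of minors, the limit has gradient in $\mathcal K$. Lemma 4.1 gives a contradiction. ∎

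### 4.2 Rigidity of approximate solutions

The following standard lemma reduces our estimates to Lipschitz maps.

**Lemma 4.3.** *Let $U=\Omega$, or $U=\Omega_h$ with $h\le1$. For $y\in W^{1,2}(U;\mathbb R^3)$ there is an $L$-Lipschitz map $\tilde y$ with*
$$|\{y\ne\tilde y\}|+\int_U|Dy-D\tilde y|^2\le C\int_U\operatorname{dist}^2(Dy,\mathcal K).$$
*The constants $L$ and $C$ do not depend on $h$ or $\delta$.*

*Proof.* On a fixed bounded convex domain, [16, Proposition A.1] gives the estimate with right side $C\int_{\{|Dy|>4\}}|Dy|^2$. This suffices, since $|F|\le2$ on $\mathcal K$. For $\Omega_h$, extend $y$ to $\omega\times(-2,2)$ by repeated reflection and truncate there. Then select a translate of $\Omega_h$, by a multiple of $2he_3$, that carries at most a fraction $Ch$ of the total error. ∎

**Proposition 4.4.** *For each $L$ there are $R_0\ge20$ and $\eta_0,C>0$ with the following property. Let $y$ be $L$-Lipschitz on $B_{R_0}$, with $y(0)=0$ and*
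$$\int_{B_{R_0}}\operatorname{dist}^2(Dy,\mathcal K)\le E\le\eta_0 .$$
*Put $O:=\{x\in B_{20}:|y(x)|<4\}$. Then $O\subset B_9$, $y(B_1)\subset B_3$, and $|y|>8$ on $\partial B_{20}$. Moreover, there are a Borel set $\mathcal G\subset B_{20}$, a 3-Lipschitz map $X:\mathbb R^3\to\mathbb R^3$ and a harmonic function $\varphi$ on $B_8$ such that:*

(i) *We have $|B_{20}\setminus\mathcal G|+|B_8\setminus y(\mathcal G)|\le CE$. Each $x\in\mathcal G$ is the only preimage of $y(x)$ in $B_{20}$, and $X(y(x))=x$. Almost everywhere on $\mathcal G$, $\det Dy\ge\frac12$ and $DX(y)=(Dy)^{-1}$.*

(ii) *We have $\|X_3-\varphi\|_{W^{1,2}(B_6)}\le CE^{1/2}$ and $\sup_{B_4}|D^2\varphi|\le CE^{1/4}$.*

(iii) *The field $\nu:=D\varphi\circ y$ satisfies $\int_O\big(|\partial_3y-\nu|^2+|\partial_3\nu|^2\big)\le CE$.*

*Proof.* Write $f:=\operatorname{dist}(Dy,\mathcal K)$.

*Step 1: An approximate inverse.* Take $R,\eta$ from Lemma 4.2, and set $R_0:=20+40R$. Applying that lemma with $\rho=20$ gives $|y-y^0|\le\frac15$ on $\overline{B_{20}}$. This proves the first three assertions. By degree theory it also gives $B_8\subset y(B_{20})$.

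Let $\mathcal G$ be the set of $x\in B_{20}$ for which (4.1) holds for all $\rho\le40$. The maximal inequality gives $|B_{20}\setminus\mathcal G|\le CE$. Since $y$ is Lipschitz, also $|B_8\setminus y(\mathcal G)|\le CE$. If $\eta$ was chosen small, then $f$ is small a.e. on $\mathcal G$, so $\det Dy\ge\frac12$ there.

For $x\in\mathcal G$ and $\tilde x\in B_{20}$, Lemma 4.2 with $\rho=|x-\tilde x|$ gives
$$|y(x)-y(\tilde x)|\ge\tfrac13|x-\tilde x| .$$
Let $X$ be a Kirszbraun extension of $(y|_{\mathcal G})^{-1}$. This proves (i). Since $DX_3(y)=(\partial_1y\times\partial_2y)/\det Dy$, we also have
$$|DX_3(y)-\partial_3y|+|\det Dy-1|+\big||\partial_3y|-1\big|\le Cf\quad\text{a.e. on }\mathcal G.\tag{4.2}$$

*Step 2: Harmonic approximation.* For $\psi\in C_c^\infty(B_8)$ we have $\int_{B_{20}}D\psi(y)\cdot\partial_3y\,dx=0$. Changing variables on $\mathcal G$ gives
$$\Delta X_3=\operatorname{div}(g+\mu)\quad\text{in }B_8,\qquad g:=DX_3-1_{y(\mathcal G)}\frac{\partial_3y}{\det Dy}\circ X .$$
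Here $\mu$ is the image under $y$ of the measure $-1_{B_{20}\setminus\mathcal G}\,\partial_3y\,dx$. We restrict $g$ and $\mu$ to $B_8$. By (i) and (4.2),
$$\|g\|_{L^2}\le CE^{1/2},\qquad|\mu|(B_8)\le CE .$$

Let $\psi_1$ and $\psi_2$ be the Newtonian potentials of $\operatorname{div}g$ and $\operatorname{div}\mu$. The kernel $|z|^{-2}$ is locally integrable, so
$$\|\psi_1\|_{L^2(B_8)}\le CE^{1/2},\qquad\|\psi_2\|_{L^1(B_8)}\le CE .$$
Set $\psi:=\psi_1+\psi_2$ and $\varphi:=X_3-\psi$. Then $\varphi$ is harmonic and bounded in $L^1(B_8)$. Hence $\varphi$, and with it $\psi$, is bounded in $W^{1,\infty}(B_7)$. From
$$\int_{B_7}\psi^2\le\|\psi\|_{L^2(B_7)}\|\psi_1\|_{L^2(B_7)}+C\|\psi_2\|_{L^1(B_7)}$$
we obtain $\|\psi\|_{L^2(B_7)}\le CE^{1/2}$.

By mollification, every Lipschitz function $\phi$ with compact support in $B_7$ satisfies
$$\Big|\int D\psi\cdot D\phi\Big|\le CE^{1/2}\|D\phi\|_{L^2}+CE\|D\phi\|_{L^\infty}.$$
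Take $\phi=\zeta^2\psi$, where $\zeta$ is a cutoff equal to 1 on $B_6$. This gives $\|D\psi\|_{L^2(B_6)}\le CE^{1/2}$, and proves the first part of (ii).

*Step 3: The eikonal equation.* Let $q:=|D\varphi|^2-1$. By (4.2) and Step 2, $\|q\|_{L^2(B_6)}\le CE^{1/2}$. Testing $\Delta q=2|D^2\varphi|^2$ with a cutoff gives $\int_{B_5}|D^2\varphi|^2\le CE^{1/2}$. Since $D^2\varphi$ is harmonic, $|D^2\varphi|^2\le CE^{1/2}$ on $B_{9/2}$. This completes (ii).

We now know that $|\Delta q|\le CE^{1/2}$ on $B_{9/2}$. The interior gradient estimate yields
$$2|D^2\varphi\,D\varphi|=|Dq|\le CE^{1/2}\quad\text{on }B_4.\tag{4.3}$$
The bound on $\partial_3y-\nu$ in (iii) follows from (4.2) and (ii) on $\mathcal G$, and from (i) elsewhere. Finally,
$$\partial_3\nu=(D^2\varphi\,D\varphi)(y)+D^2\varphi(y)(\partial_3y-\nu),$$
so (4.3) gives the remaining bound. ∎

The gain in (4.3) is essential for the plate. The direction $\nu$ may vary by $E^{1/4}$ from one fiber to another, but only by $E^{1/2}$ along a fiber.

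### 4.3 Bending is controlled by surface energy

Where the sample is curved, some pairs of neighboring fibers diverge at a definite rate. On the other hand, at a height where no interface separates two fibers, their distance is fixed by the phase. Among three such heights, two must have the same phase. The next proof makes this conflict quantitative.

**Proposition 4.5.** *In the setting of Proposition 4.4, suppose also that*
$$\int_{B_{R_0}}\operatorname{dist}^2(Dy,K_\chi)\le E,\qquad P:=|D\chi|(B_{20})<\infty .$$
*Then $\sup_{B_3}|D^2\varphi|\le CE^{1/2}(1+P)$.*

*Proof.* We may assume $E>0$.

*Step 1: The phases in the deformed configuration.* For a.e. $z\in B_8$ define the integer
$$\hat\chi(z):=\sum_{x\in B_{20},\ y(x)=z}\chi(x)\operatorname{sign}\det Dy(x).$$
By Proposition 4.4(i), $\hat\chi=\chi\circ X$ a.e. on $B_8\cap y(\mathcal G)$. For $\psi\in C_c^\infty(B_8;\mathbb R^3)$, the area formula and Piola's identity give
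$$\int\hat\chi\operatorname{div}\psi\,dz=\int_{B_{20}}\chi\operatorname{div}\big((\operatorname{cof}Dy)^T\psi(y)\big)\,dx\le CP\|\psi\|_\infty .$$
The inequality follows by mollifying $\chi$. Hence $|D\hat\chi|(B_8)\le CP$.

Put $f:=\operatorname{dist}(Dy,K_\chi)$. On $B_8$, let $\hat f:=f\circ X$ on $y(\mathcal G)$ and $\hat f:=1$ elsewhere. Both functions have $L^2$ norm at most $CE^{1/2}$.

*Step 2: Choice of a ball.* Use the operator norm, and let $z_*$ maximize $(4-|z|)^6|D^2\varphi(z)|$ over $\overline{B_4}$. We may assume that the maximum is positive. Set
$$\kappa_*:=|D^2\varphi(z_*)|,\qquad\rho:=c_1(4-|z_*|)\le1,$$
with $c_1$ small. It suffices to prove
$$\kappa_*\rho^6\le CE^{1/2}(1+P).\tag{4.4}$$
Since $\kappa_*\le C$, we may assume $E\le c_2\rho^3$, with $c_2$ a small constant. Let $\lambda:=c_2\rho^3/(1+P)$.

On the ball of radius $(4-|z_*|)/2$ about $z_*$ we have $|D^2\varphi|\le64\kappa_*$. By harmonicity, if $c_1$ is small, $|D^2\varphi-D^2\varphi(z_*)|\le\kappa_*/10$ on $B_{3\rho}(z_*)$. The matrix $D^2\varphi(z_*)$ has trace zero, so it has a unit eigenvector $e$ with eigenvalue at least $\kappa_*/2$.

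Choose $z\in B_\rho(z_*)$ and $v\in B_{\lambda/100}(\lambda e)$ independently and uniformly at random, and let $\tilde z:=z+v$. Then $(D\varphi(\tilde z)-D\varphi(z))\cdot v\ge\kappa_*|v|^2/4$. The convex function
$$l(t):=\big|v+t\big(D\varphi(\tilde z)-D\varphi(z)\big)\big|$$
therefore satisfies
$$l(t)-l(s)\ge c\kappa_*\lambda(t-s)\qquad\text{for }0\le s\le t.\tag{4.5}$$

*Step 3: Choice of the segments.* For $j=0,1,2$ define
$$x^j:=X(z)+j\rho e_3,\qquad\tilde x^j:=X(\tilde z)+j\rho e_3,\qquad z^j:=y(x^j),\qquad\tilde z^j:=y(\tilde x^j).$$
By Proposition 4.4(i) and the Lipschitz bound on $y$, outside an event of probability $CE\rho^{-3}$ we have $z,\tilde z\in y(\mathcal G)$ and $x^j,\tilde x^j\in\mathcal G$ for all $j$. We discard that event.

If $c_1$ is small, all segments between the points $x^j,\tilde x^j$ lie in $O$, and the segments $[z^j,\tilde z^j]$ lie in $B_4$. Each pair $(x^j,\tilde x^j)$ or $(z^j,\tilde z^j)$ determines $(z,\tilde z)$ through a Lipschitz map. Its distribution therefore has density at most $C\rho^{-3}\lambda^{-3}$, and is supported on pairs at distance at most $C\lambda$.

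We use the following consequence of the slicing theorem for $BV$ functions [1, Section 3.11]. Let $\psi\in BV(U)$ be integer-valued, and fix a vector $w$. Consider the points $a$ such that $[a,a+w]\subset U$ and $\psi$ is not a.e. equal to $\psi(a)$ on this segment. They form a set of measure at most $|w|\,|D\psi|(U)$.

Apply this to $\chi$ and $\hat\chi$, and integrate over $|w|\le C\lambda$. Outside a further event of probability $C\lambda P\rho^{-3}\le Cc_2$, the following holds:

(a) For each $j$, the functions $\chi$ on $[x^j,\tilde x^j]$ and $\hat\chi$ on $[z^j,\tilde z^j]$ are a.e. equal to $\sigma_j:=\chi(x^j)=\hat\chi(z^j)$.

Let $\vartheta:=C_1(E/\rho^3)^{1/2}$. By Fubini's theorem and Chebyshev's inequality, outside an event of probability $C/C_1^2$ we also have:

(b) The averages of $f$ on $[x^j,\tilde x^j]$ and of $\hat f$ on $[z^j,\tilde z^j]$ are at most $\vartheta$.

(c) $|z^j-z-j\rho D\varphi(z)|+|\tilde z^j-\tilde z-j\rho D\varphi(\tilde z)|\le\vartheta$.

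For (c), integrate $\partial_3y-\nu$ and $\partial_3\nu$ along the two fibers and use Proposition 4.4(iii). If $c_2$ is small and $C_1$ is large, (a)–(c) hold together with positive probability. Fix such an outcome, for which $y$ and $X$ are also differentiable a.e. along the respective segments.

*Step 4: Comparison of lengths.* Let $w:=\tilde x^0-x^0$. Integrating $Dy$ along $[x^j,\tilde x^j]$ gives
$$|\tilde z^j-z^j|\le|A_{\sigma_j}w|+C\vartheta .$$
On $[z^j,\tilde z^j]$, the operator norm of $A_{\sigma_j}DX$ is at most $1+C\hat f$. Integrating along this segment gives
$$|A_{\sigma_j}w|\le|\tilde z^j-z^j|+C\vartheta .$$
With (c), these inequalities show that $\big|l(j\rho)-|A_{\sigma_j}w|\big|\le C\vartheta$.

Two of the three signs $\sigma_j$ agree, so (4.5) implies $\kappa_*\lambda\rho\le C\vartheta$. This reads $\kappa_*\rho^{11/2}\le CE^{1/2}(1+P)$, and proves (4.4). ∎

### 4.4 Lower bounds for the cube

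**Proposition 4.6.** *Estimate (2.6) holds.*

*Proof.* The estimate is immediate unless $E_{\rm el}$ is small. In that case replace $y$ by its truncation from Lemma 4.3. This changes $Dy$ by at most $CE_{\rm el}^{1/2}$ in $L^2$.

Cover $\overline{\Omega'}$ by a fixed finite family of balls with centers in $\overline{\Omega'}$ and radius $1/(2R_0)$. Apply Propositions 4.4 and 4.5 on each, after rescaling. On each ball, $\partial_3y$ differs in $L^2$ from a constant vector by at most the right side of (2.6). Comparing the constants on overlapping balls gives a single vector. It may be taken of unit length, because $\big||\partial_3y|-1\big|\le\operatorname{dist}(Dy,\mathcal K)$. ∎

**Proposition 4.7.** *The lower bound in Theorem 2.3 holds.*

*Proof.* Let $y\in\mathcal D_\kappa$ and $E:=E_{\rm el}$. We may assume that $E$ is small. Then $y$ is bounded in $W^{1,2}(\Omega)$, and hence in $L^4(\Omega)$.

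The function $d(z):=z_3-\kappa z_1z_2$ is harmonic. The function $u:=d(y)-x_3\in W^{1,1}(\Omega)$ vanishes on the top and bottom faces, and
$$\partial_3u\le|Dd(y)|\,|\partial_3y|-1\le\operatorname{dist}(Dy,\mathcal K)+\kappa^2|y|^2|\partial_3y| .$$
Since $\int_\Omega\partial_3u=0$, this one-sided bound controls $\|\partial_3u\|_{L^1}$. Hence
$$\|u\|_{L^1(\Omega)}\le C(E^{1/2}+\kappa^2).\tag{4.6}$$

Let $\tilde y$ be the truncation of $y$. It agrees with $y$ on most of $\Omega$, so $|\tilde y(0)|\le C$. With $\rho:=1/(2R_0)$, apply Proposition 4.4 to $x\mapsto\rho^{-1}(\tilde y(\rho x)-\tilde y(0))$. Put $\hat d(z):=\rho^{-1}d(\tilde y(0)+\rho z)$. Outside a subset of $B_6$ of measure $CE$,
$$\hat d(z)-X_3(z)=\rho^{-1}u(\rho X(z)),\qquad X(z)\in\mathcal G .$$
Thus (4.6) and Proposition 4.4(ii) give $\|\hat d-\varphi\|_{L^1(B_6)}\le C(E^{1/2}+\kappa^2)$. Both functions are harmonic, so
$$\kappa\le C|D^2\varphi(0)|+CE^{1/2}+C\kappa^2 .$$

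If $\kappa\le\kappa_0$, with $\kappa_0$ a small constant, the last term can be absorbed. Propositions 4.4 and 4.5 then give
$$E\ge c\kappa^4,\qquad E\ge c\kappa^2(1+E_{\rm sur})^{-2}.$$
If $E_{\rm sur}\le1$, then $E\ge c\kappa^2$. Otherwise $E+\varepsilon E_{\rm sur}\ge c(\varepsilon\kappa)^{2/3}$ by Young's inequality. This proves the bound for $\kappa\le\kappa_0$.

For $\kappa\in[\kappa_0,\frac12]$ it suffices to show that $E\ge c$. If this fails, truncation and compactness produce a map in some $\mathcal D_\kappa$, with $\kappa\ge\kappa_0$, whose gradient lies in the set $\mathcal K$ for $\delta=1$. By Lemma 4.1, it maps the top face onto a planar set of positive area. No such set lies in a saddle. ∎

### 4.5 Surfaces with square integrable mean curvature

The energy of the plate will directly control only the mean curvature vector. The next lemma recovers the full curvature in the interior.

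**Lemma 4.8.** *Let $r$ be Lipschitz and satisfy (2.5), and let $g:=Dr^TDr$. If $\mathbf h:=\operatorname{div}(Dr\,g^{-1})$ belongs to $L^2_{\rm loc}(\omega)$, then $n\in W^{1,2}_{\rm loc}(\omega)$.*

*Proof.* We use the following facts from [2]. There is a quasiconformal map $\Psi$ onto $\omega$ with
$$D\Psi^Tg(\Psi)D\Psi=JI,\qquad J:=\det D\Psi .$$
Both $\Psi$ and $\Psi^{-1}$ lie in $W^{1,p}_{\rm loc}$ for some $p>2$. They preserve null sets, and composition with them preserves $W^{1,2}_{\rm loc}$. In particular, $J$ and a small negative power of $J$ are locally integrable, so $\log J\in L^1_{\rm loc}$.

The map $\Phi:=r\circ\Psi$ is weakly conformal, and $\Delta\Phi=J\,\mathbf h\circ\Psi$. Put $f:=\frac12(\partial_1-i\partial_2)\Phi$. Then
$$|f|^2=J/2,\qquad n\circ\Psi=-i\,\frac{f\times\bar f}{|f|^2},\qquad\bar\partial f=Af,$$
where $A:=\bar\partial f\otimes\bar f/|f|^2$. We have $|A|\le C\sqrt J\,|\mathbf h\circ\Psi|\in L^2_{\rm loc}$. It suffices to prove that $f\otimes\bar f/|f|^2\in W^{1,2}_{\rm loc}$.

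Work on a small disc, and let $\mathcal C$ be its Cauchy transform. The map $\phi\mapsto\mathcal C(A\phi)$ has norm at most $C\|A\|_{L^2}<\frac12$ on $L^p$. Approximate $A$ in $L^2$ by smooth, compactly supported $A_j$, and set
$$f_j:=(I-\mathcal CA_j)^{-1}(I-\mathcal CA)f .$$
Then $\bar\partial f_j=A_jf_j$, so $f_j$ is smooth, and $f_j\to f$ in $L^p$.

For $t\in(0,1)$ let
$$F:=(f_j,t)\in\mathbb C^4,\qquad\rho:=\log|F|,\qquad u:=F/|F| .$$
Note that $|\bar\partial F|\le|A_j||F|$. Write $\partial_mu=i\alpha_mu+v_m$ for $m=1,2$, with $\alpha_m$ real and $\langle v_m,u\rangle=0$. Here $\langle a,b\rangle:=a\cdot\bar b$. Then
$$\frac{2\bar\partial F}{|F|}=(\beta_1+i\beta_2)u+(v_1+iv_2),\qquad\beta:=(\partial_1\rho-\alpha_2,\ \partial_2\rho+\alpha_1).$$
Hence $|\beta|\le2|A_j|$ and $|v_1+iv_2|\le2|A_j|$. Moreover,
$$\Delta\rho-\operatorname{div}\beta=\partial_1\alpha_2-\partial_2\alpha_1=2\operatorname{Im}\langle v_2,v_1\rangle=|v_1|^2+|v_2|^2-|v_1+iv_2|^2 .$$
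Since $|D(u\otimes\bar u)|^2=2(|v_1|^2+|v_2|^2)$, every cutoff $\zeta\ge0$ satisfies
$$\frac12\int\zeta|D(u\otimes\bar u)|^2\le\int\rho\,\Delta\zeta+2\int|D\zeta||A_j|+4\int\zeta|A_j|^2 .$$
Let $j\to\infty$, and then $t\to0$. The right side stays bounded because $\log|f|\in L^1_{\rm loc}$. The claim follows by lower semicontinuity. ∎

### 4.6 Compactness and lower bound for the plate

**Proposition 4.9.** *Theorem 2.1(i) holds.*

*Proof.* We discard the surface energy. Apply Lemma 4.3 in $\Omega_h$, rescale to $\Omega_1$, and call the truncated maps $\tilde y_h$. Then
$$|D_h\tilde y_h|\le C,\qquad|\{y_h\ne\tilde y_h\}|+\int_{\Omega_1}\big(|D_hy_h-D_h\tilde y_h|^2+\operatorname{dist}^2(D_h\tilde y_h,\mathcal K)\big)\le Ch^2.\tag{4.7}$$
After subtracting constants and passing to a subsequence, $\tilde y_h$ converges uniformly to a Lipschitz map $r(x')$. Also $y_h\rightharpoonup r$ in $W^{1,2}$, and $|\partial_ir|\le\ell_i$ by convexity.

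Write
$$b_h:=h^{-1}\partial_3\tilde y_h,\qquad N_h:=\partial_1\tilde y_h\times\partial_2\tilde y_h,\qquad P_h^1:=\partial_2\tilde y_h\times b_h,\qquad P_h^2:=b_h\times\partial_1\tilde y_h .$$
By (4.7), the quantities $N_h-b_h$, $|b_h|-1$, $b_h\cdot\partial_i\tilde y_h$ ($i=1,2$) and $\det D_h\tilde y_h-1$ are $O(h)$ in $L^2$. By the weak continuity of minors, $N_h$ and $b_h$ converge weakly to $n:=\partial_1r\times\partial_2r$. So far we know only that $|n|\le1$.

*Step 1: Fibers stay straight.* Let $U\Subset\Omega_1$. Choose $\rho>0$ so that, in the physical plate and for small $h$, balls of radius $R_0\rho h$ centered in the set corresponding to $U$ lie in $\Omega_h$. In physical coordinates, for each such center $x$ and for $|s|\le\rho/2$,
$$\int_{B_{\rho h/2}(x)}|\partial_3\tilde y(\cdot+she_3)-\partial_3\tilde y|^2\le C\int_{B_{R_0\rho h}(x)}\operatorname{dist}^2(D\tilde y,\mathcal K).$$
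If the last integral is at most $\eta_0(\rho h)^3$, this follows from Proposition 4.4(iii). Otherwise it follows from the Lipschitz bound. Summing over a cover with bounded overlap gives
$$\|b_h(\cdot+se_3)-b_h\|_{L^2(U)}\le Ch .$$

Fix $0\le\zeta\in C_c^\infty(-\frac12,\frac12)$ with integral one, and write $\bar f:=\int\zeta f\,dx_3$. Iterating the last estimate over finitely many shifts gives $b_h-\bar b_h=O(h)$ in $L^2_{\rm loc}(\Omega_1)$. Consequently
$$T_h:=h^{-1}(N_h-\bar b_h)\quad\text{is bounded in }L^2_{\rm loc}(\Omega_1).$$
Piola's identity becomes
$$\partial_1P_h^1+\partial_2P_h^2+\partial_3T_h=0.\tag{4.8}$$
Along a subsequence, $T_h\rightharpoonup T$, $P_h^i\rightharpoonup P^i$ and $b_h\otimes b_h\rightharpoonup B$ in $L^2_{\rm loc}$. The matrix $B$ is positive semidefinite with trace one.

*Step 2: Strong convergence of the normals.* The identity $F(\operatorname{cof}F)^T=(\det F)I$ reads
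$$\partial_1\tilde y_h\otimes P_h^1+\partial_2\tilde y_h\otimes P_h^2=(\det D_h\tilde y_h)I-b_h\otimes N_h .$$
Add $\partial_3\tilde y_h\otimes T_h$, which tends to zero in $L^2_{\rm loc}$, to both sides. By (4.8), the left side then equals
$$\partial_1(\tilde y_h\otimes P_h^1)+\partial_2(\tilde y_h\otimes P_h^2)+\partial_3(\tilde y_h\otimes T_h).$$
We can pass to the limit in this expression. Averaging in $x_3$ gives
$$\partial_1r\otimes\bar P^1+\partial_2r\otimes\bar P^2=I-\bar B.\tag{4.9}$$
The left side has rank at most two, so $\bar B$ has eigenvalue one. Therefore $\bar B=e\otimes e$ for a unit vector $e$, and $\operatorname{cof}(I-\bar B)=e\otimes e$. Taking cofactors in (4.9), we find
$$n\otimes(\bar P^1\times\bar P^2)=e\otimes e.\tag{4.10}$$

It remains to identify $\bar P^1\times\bar P^2$. By (4.8), $\partial_1\bar P_h^1+\partial_2\bar P_h^2=\int\zeta'T_h\,dx_3$ is bounded in $L^2_{\rm loc}(\omega)$. The planar div–curl lemma [21] gives
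$$\bar P_h^1\times\bar P_h^2\rightharpoonup\bar P^1\times\bar P^2 .$$
Let $r_h:=\int\zeta\tilde y_h\,dx_3$. By Step 1, up to errors that vanish in $L^2_{\rm loc}$,
$$\bar P_h^1=\partial_2r_h\times\bar b_h,\qquad\bar P_h^2=\bar b_h\times\partial_1r_h,\qquad|\bar b_h|=1,\qquad\bar b_h\cdot\partial_ir_h=0 .$$
All these fields are uniformly bounded. It follows that
$$\bar P_h^1\times\bar P_h^2=\big((\partial_1r_h\times\partial_2r_h)\cdot\bar b_h\big)\bar b_h+o(1)=\partial_1r_h\times\partial_2r_h+o(1)\rightharpoonup n .$$

Now (4.10) gives $|n|=1$. Thus $r$ satisfies (2.5). Since $|b_h|\to1$, both $b_h$ and $N_h$ converge to $n$ strongly in $L^2(\Omega_1)$, and by (4.7) so does $h^{-1}\partial_3y_h$.

*Step 3: The mean curvature.* Strong convergence identifies
$$(P^1|P^2)=(\partial_2r\times n\,|\,n\times\partial_1r)=Dr\,g^{-1}.$$
This field does not depend on $x_3$, and its divergence is $\int\zeta'T\,dx_3\in L^2_{\rm loc}(\omega)$. Lemma 4.8 gives $n\in W^{1,2}_{\rm loc}(\omega)$. We may therefore compute
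$$\partial_1P^1+\partial_2P^2=-\partial_1n\times\partial_2r-\partial_1r\times\partial_2n=-Hn .$$
By (4.8),
$$\partial_3T=Hn.\tag{4.11}$$

*Step 4: The change of area.* The functions $a_h:=(|N_h|-1)/h$ are bounded in $L^2(\Omega_1)$. Pass to a subsequence with weak limit $a$. We have
$$a_h\,\frac{|N_h|+1}2=T_h\cdot\frac{N_h+\bar b_h}2+\frac{|\bar b_h|^2-1}{2h},$$
and the last term does not depend on $x_3$. Differentiate in $x_3$ and pass to the limit in distributions. By (4.11), $\partial_3a=\partial_3T\cdot n=H$. Thus
$$a=a^0(x')+x_3H(x').$$
Since $a\in L^2(\Omega_1)$, we conclude that $H\in L^2(\omega)$. So $r\in\mathcal A$.

*Step 5: The energy.* A matrix $F$ near $K_\pm$ can be written as $R(I+G)A_\pm$, with $R\in SO(3)$ and $G$ small and symmetric. Then $|Fe_1\times Fe_2|=1+G_{11}+G_{22}+O(|G|^2)$. By (2.2), (2.3) and Taylor's formula,
$$W(F)\ge\frac k2\big(|Fe_1\times Fe_2|-1\big)^2-o\big(\operatorname{dist}^2(F,K_+\cup K_-)\big).$$

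Let $\Xi_h$ be the set where $y_h=\tilde y_h$ and $\operatorname{dist}(D_hy_h,K_+\cup K_-)\le\sqrt h$. The measure of its complement tends to zero, so $1_{\Xi_h}a_h\rightharpoonup a$ in $L^2$. Therefore
$$\liminf I_h[y_h]\ge\frac k2\liminf\int_{\Xi_h}a_h^2\ge\frac k2\int_{\Omega_1}(a^0+x_3H)^2\ge\frac k{24}\int_\omega H^2 .\qquad∎$$
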